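\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\Sk}{\mathcal S}
\newcommand{\Lk}{\mathfrak L}

\title{On spectral minimal partitions of annuli into an odd number of cells}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35P15; 49Q10; 35J05; 55M25}
\keywords{Minimal partitions; Dirichlet Laplacian; annulus; symmetry; degree of a map}

\begin{document}

\begin{abstract}
We consider spectral minimal $k$-partitions of the annulus $\{a<|x|<1\}\subset\R^2$ under Dirichlet boundary conditions, for odd $k$. By rotating a slit through one cell, we show that $k$ equal sectors form the unique minimal partition whenever their energy does not exceed the second radial eigenvalue. This solves the problem of the thin Dirichlet annulus, recorded as open by Bonnaillie-No\"el and Helffer, for every odd $k$ and in an asymptotically sharp range: the sectors are minimal if
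$$
k\le \frac{2\sqrt3\,\pi a}{1-a},
$$
and they are not minimal if $k^2-1\ge 12\pi^2/(1-a)^2$. For $k=5$ the result covers every annulus with $a\ge10^{-3}$. In the disc, we prove that five equal sectors are optimal among all nearby partitions, regardless of their topology.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\Omega\subset\R^2$ be a bounded domain and let $k\ge2$. A \emph{$k$-partition} of $\Omega$ is a family $\D=(D_1,\dots,D_k)$ of pairwise disjoint, nonempty, open and connected subsets of $\Omega$, called \emph{cells}. We set
$$
E(\D):=\max_{1\le i\le k}\lambda_1(D_i),\qquad \Lk_k(\Omega):=\inf_{\D}E(\D),
$$
where $\lambda_1(D)$ is the first Dirichlet eigenvalue of $-\Delta$ in $D$. The number $E(\D)$ is the \emph{energy} of $\D$, and $\D$ is \emph{minimal} if $E(\D)=\Lk_k(\Omega)$. The \emph{ground state} of a cell is its positive, $L^2$-normalized first eigenfunction, extended by zero. Following \cite{HHT09}, we identify partitions which have the same ground states.

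Minimal partitions exist and are regular \cite{CTV,HHT09}. The Courant--Fischer formula gives
\begin{equation}\label{eq:CF}
\Lk_k(\Omega)\ge\lambda_k(\Omega).
\end{equation}
Hence, if a $k$-th eigenfunction has $k$ nodal domains, then these form a minimal partition. This can happen only for finitely many $k$, and in all other cases minimal partitions are not nodal \cite{HHT09}. Few of the latter have been identified. The sphere with $k=3$ was treated in \cite{HHT10}, thin flat tori in \cite{HH14,BL}, and thin cylinders and annuli with the \emph{Neumann} condition on the boundary in \cite{HH13}. The corresponding question for a thin annulus with the \emph{Dirichlet} condition is listed as open in the survey \cite[Section~7.5]{BH15}. For the disc, after partial results in \cite{HH10,BH13,BCCM}, Sundqvist \cite{S} has recently proved that three equal sectors are minimal. We know of no planar Dirichlet problem for which a non-nodal minimal $k$-partition with $k\ge5$ has been determined.

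\medskip

Throughout, $(r,\varphi)$ are polar coordinates,
$$
\Omega_a:=\{x\in\R^2\,|\,a<|x|<1\}\quad\text{for }a\in(0,1),
$$
and $\Omega_0$ is the unit disc. For $\nu\ge0$ we denote by $\lambda_{\nu,1}<\lambda_{\nu,2}<\dots$, or by $\lambda_{\nu,n}(a)$ if necessary, the eigenvalues of
\begin{equation}\label{eq:radial}
-y''-\frac{y'}{r}+\frac{\nu^2}{r^2}\,y=\lambda y\quad\text{in }(a,1),\qquad y(a)=y(1)=0.
\end{equation}
If $a=0$, the condition at the origin is replaced by boundedness, and $\lambda_{\nu,n}(0)=j_{\nu,n}^2$, where $j_{\nu,n}$ is the $n$-th positive zero of the Bessel function $J_\nu$. Each $\lambda_{\nu,n}$ is strictly increasing in $\nu$. The Dirichlet eigenvalues of $\Omega_a$ are the numbers $\lambda_{m,n}$ with integer $m\ge0$. The natural candidate is the partition $\Sk_k$ into the sectors
$$
\Sigma_j:=\Bigl\{re^{i\varphi}\,\Big|\,a<r<1,\ \Bigl|\varphi-\frac{2\pi j}{k}\Bigr|<\frac\pi k\Bigr\},\qquad j=1,\dots,k,
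$$
whose energy is $E(\Sk_k)=\lambda_{k/2,1}$.

For even $k$ the partition $\Sk_k$ is nodal, and by \cite[Theorem~1.17]{HHT09} it is minimal exactly when $\lambda_{k/2,1}\le\lambda_{0,2}$. For odd $k$ the inequality \eqref{eq:CF} is not sharp. The usual remedy is to work with functions which change sign after one turn around the origin, that is, with a double covering or an Aharonov--Bohm operator \cite{HH10,HHT10}. Its most general form is due to Berkolaiko, Canzani, Cox and Marzuola \cite{BCCM}. Applied to an annulus with $\lambda_{k/2,1}\le\lambda_{1/2,2}$, their theorem shows that $\Sk_k$ is optimal among the partitions whose boundary set contains a curve joining the two circles. It says nothing about a partition in which some cell surrounds the hole. Such partitions cannot be discarded by rough estimates: attaching a narrow annular channel to one of the sectors changes the energy as little as we please.

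One may instead cut $\Omega_a$ along a ray and impose no condition on the cut. Now every ground state is an admissible test function. However, the slit domain has $k$ eigenvalues $\lambda_{0,1},\lambda_{1/2,1},\dots,\lambda_{(k-1)/2,1}$ below $E(\Sk_k)$, which is one too many for the Courant--Fischer formula. Thus we face the following question:
\begin{center}
\emph{How can a combination of $k$ ground states be made to satisfy\\ $k$ orthogonality conditions, rather than $k-1$?}
\end{center}

The answer comes from an idea of Audoux, Bobkov and Parini \cite{ABP}, who were concerned with the variational eigenvalues of the $p$-Laplacian. They scale the nodal components of a symmetric eigenfunction independently, and at the same time rotate them. The rotation brings the sphere of coefficients back to itself by a map of degree $-1$, and this raises the Krasnosel'ski\u{\i} genus by one at no cost in energy. An arbitrary partition has no symmetry, so we have to produce the degree $-1$ in another way. We rotate the \emph{slit}, and reverse the sign of one ground state on the part of its cell which the slit has already swept. After a full turn this ground state has become its own negative, while the others are unchanged. Only one cell has to admit this operation, and a minimal partition of low energy always has such a cell. Our main result is the following.

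\begin{thm}\label{thm:main}
Let $k\ge3$ be odd and let $a\in[0,1)$.
\begin{enumerate}
\item[(i)] If $\lambda_{k/2,1}\le\lambda_{0,2}$, then $\Lk_k(\Omega_a)=\lambda_{k/2,1}$, and $\Sk_k$ is the only minimal $k$-partition of $\Omega_a$ up to rotations.
\item[(ii)] If $a>0$ and $\lambda_{k/2,1}>\lambda_{1/2,2}$, then $\Sk_k$ is not minimal.
\end{enumerate}
\end{thm}

For $k=3$ and $a=0$, assertion (i) is the theorem of \cite{S}; the point here is that $k$ is arbitrary. Assertion (ii) is the counterpart of the upper bound obtained for tori in \cite{BL}, and we include it to show how little is lost in (i). Both conditions can be made explicit.

\begin{prop}\label{prop:explicit}
Let $k\ge3$ be odd and let $a\in(0,1)$. Then $\Sk_k$ is the only minimal $k$-partition of $\Omega_a$, up to rotations, provided that
\begin{equation}\label{eq:suff}
k\le\frac{2\sqrt3\,\pi a}{1-a},\qquad\text{or}\qquad k=5\ \text{ and }\ a\ge10^{-3}.
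\end{equation}
On the other hand, $\Sk_k$ is not minimal if
\begin{equation}\label{eq:nec}
k^2-1\ge\frac{12\pi^2}{(1-a)^2}.
\end{equation}
\end{prop}

In particular, the largest width $1-a$ for which the sectors are minimal is asymptotic to $2\sqrt3\,\pi/k$ as $k\to\infty$.

Numerical computations suggest that $\Sk_5$ is also minimal in the disc, see \cite{BH15}. Since $j_{0,2}<j_{5/2,1}$, this case is not covered by Theorem~\ref{thm:main}, and we do not settle it. The method nevertheless improves the Faber--Krahn bound $\Lk_5(\Omega_0)\ge5j_{0,1}^2\approx28.92$. It also yields local optimality in a class which allows the fivefold point of $\Sk_5$ to leave the origin or to split. For $\delta>0$ we put $\Sigma_j^\delta:=\{x\in\Omega_0\,|\,\operatorname{dist}(x,\Sigma_j)<\delta\}$.

\begin{thm}\label{thm:disc}
Let $a=0$ and $k=5$. Then
\begin{equation}\label{eq:L5}
30.47\approx j_{0,2}^2\le\Lk_5(\Omega_0)\le j_{5/2,1}^2\approx33.22.
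\end{equation}
Moreover, there exists $\delta>0$ such that every $5$-partition $\D$ with $D_j\subset\Sigma_j^\delta$ for all $j$ satisfies $E(\D)\ge j_{5/2,1}^2$, with equality only if $\D$ is a rotation of $\Sk_5$.
\end{thm}

Section~\ref{sec:prelim} collects a topological lemma, the facts we need about minimal partitions, and an inequality on the slit domain. The results stated above are proved in Section~\ref{sec:proofs}. Section~\ref{sec:final} contains an extension to Schr\"odinger operators and the questions which remain open.

\section{Preliminaries}\label{sec:prelim}

\subsection{A topological lemma}

The next statement is the linear case of \cite[Lemma~2.4(b)]{ABP}, the map of degree $-1$ being the reflection of $S^{k-1}$ in the first coordinate. In this case the degree is the sign of a determinant.

\begin{lem}\label{lem:top}
Let $Z$ be a real normed space and let $\ell:Z\to\R^k$ be linear and continuous. Let $w_1,\dots,w_k:[0,2\pi]\to Z$ be continuous, with $w_1(2\pi)=-w_1(0)$ and $w_i(2\pi)=w_i(0)$ for $i\ge2$. Then there exist $\theta\in[0,2\pi]$ and $t\in S^{k-1}$ such that $\ell\bigl(\sum_i t_iw_i(\theta)\bigr)=0$.
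\end{lem}

\begin{proof}
The function $d(\theta):=\det\bigl(\ell(w_1(\theta)),\dots,\ell(w_k(\theta))\bigr)$ is continuous and $d(2\pi)=-d(0)$. Hence it has a zero.
\end{proof}

\subsection{Cells of minimal partitions}

Two cells $D_i$, $D_j$ are \emph{neighbours} if the set $\operatorname{Int}(\overline{D_i\cup D_j})\setminus\partial\Omega$ is connected. In particular, cells with disjoint closures are not neighbours. A partition is \emph{bipartite} if its cells can be given two colours so that neighbours have different colours. We shall use \cite[Theorems~1.11, 1.12 and 1.14]{HHT09} in the following form. The precise meaning of ``regular'' plays no role below.

\begin{thm}\label{thm:HHT}
Let $\Omega\subset\R^2$ be a bounded domain with smooth boundary. For every $k$ there exists a minimal $k$-partition, and every minimal $k$-partition has a regular representative with the same ground states. If a regular minimal $k$-partition is bipartite, then its cells are the nodal domains of a Dirichlet eigenfunction of $\Omega$ with eigenvalue $\Lk_k(\Omega)$.
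\end{thm}

We call a domain $D\subset\Omega_a$ \emph{liftable} if $0\notin D$ and there is a continuous function $\alpha:D\to\R$ such that $x=|x|e^{i\alpha(x)}$ in $D$. A domain which is not liftable contains a Jordan curve surrounding the origin. This is clear if $0\in D$. Otherwise $D$ contains a closed polygonal line with nonzero winding number, and one of the simple polygons into which this line decomposes has nonzero winding number too.

\begin{lem}\label{lem:liftable}
Let $k\ge3$ and let $\D$ be a regular minimal $k$-partition of $\Omega_a$. Assume that $\Lk_k(\Omega_a)<\lambda_{0,2}$, or that $\Lk_k(\Omega_a)=\lambda_{0,2}$ and $\lambda_{0,2}\ne\lambda_{m,1}$ for all integers $m\geq 0$. Then $\D$ has a liftable cell.
\end{lem}

\begin{proof}
Suppose not, and choose in each $D_i$ a Jordan curve $\gamma_i$ surrounding the origin. These curves are disjoint, hence nested, and we label them so that $\gamma_i$ lies inside $\gamma_{i+1}$. Let $j\ge i+2$. The connected sets $\overline{D_i}$ and $\overline{D_j}$ do not meet $\gamma_{i+1}$, because this curve lies in the open set $D_{i+1}$. They are therefore on different sides of it, and $D_i$, $D_j$ are not neighbours. Colouring the cells by the parity of $i$, we see that $\D$ is bipartite.

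By Theorem~\ref{thm:HHT}, $\D$ is the nodal partition of an eigenfunction $U$ with eigenvalue $\Lk_k(\Omega_a)$. If this eigenvalue is smaller than $\lambda_{0,2}$, then it equals $\lambda_{m,1}$ for exactly one integer $m$, and $U=y(r)\cos(m(\varphi-\varphi_0))$ with $y$ of one sign. So either $U$ has one nodal domain, or its nodal domains are sectors, which are liftable. In the remaining case $U$ is a second radial eigenfunction and has two nodal domains. Each possibility is a contradiction.
\end{proof}

\subsection{The slit domain}\label{sec:slit}

In this subsection we fix $k\ge3$ and $\nu\in(1,k/2]$, and we write $\lambda:=\lambda_{\nu,1}$. Let $F$ be the corresponding positive solution of \eqref{eq:radial}, normalized by
$$
\int_a^1F^2\,\frac{dr}{r}=1.
$$
If $a=0$, then $F$ behaves like $r^\nu$ at the origin. Since $\nu>1$, we have $F/r^2\in L^2(r\,dr)$ in all cases.

Let $Y$ be the space of radial functions in $H_0^1(\Omega_a)$. For $y\in Y$ and $\mu\ge0$ we set
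$$
q_\mu(y):=\int_a^1\Bigl(y'^2+\frac{\mu^2}{r^2}\,y^2-\lambda y^2\Bigr)\,r\,dr\in(-\infty,+\infty],
$$
and we use the same symbol for the associated bilinear form. Testing the equation of $F$ with $y$, we get
\begin{equation}\label{eq:qF}
q_\mu(F,y)=(\mu^2-\nu^2)\int_a^1Fy\,\frac{dr}{r}.
\end{equation}

\begin{lem}\label{lem:radial}
Let $0\le\mu<\nu$ and $\lambda\le\lambda_{\mu,2}$. If $y\in Y\setminus\{0\}$ and $\int_a^1Fy\,\frac{dr}r=0$, then $q_\mu(y)\ge0$. Equality is possible only if $\lambda=\lambda_{\mu,2}$ and $y$ is an eigenfunction associated to $\lambda_{\mu,2}$.
\end{lem}

\begin{proof}
Assume that $q_\mu(y)\le0$. The functions $F$ and $y$ are linearly independent, so some $z=c_1F+c_2y\ne0$ is orthogonal in $L^2(r\,dr)$ to the eigenfunction associated to $\lambda_{\mu,1}$. By the variational characterization of $\lambda_{\mu,2}$ and by \eqref{eq:qF},
$$
0\le(\lambda_{\mu,2}-\lambda)\int_a^1z^2\,r\,dr\le q_\mu(z)=c_1^2(\mu^2-\nu^2)+c_2^2\,q_\mu(y)\le0.
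$$
Thus $c_1=0$, $q_\mu(y)=0$, $\lambda=\lambda_{\mu,2}$, and $y$ realizes $\lambda_{\mu,2}$.
\end{proof}

We describe the domain $\Omega_a$, slit along the ray $\varphi=\theta$, by the coordinates $(r,s)\in\Pi:=(a,1)\times(0,2\pi)$, where $\varphi=\theta+s$. Let $Z:=L^2(\Pi,r\,dr\,ds)$, with norm $\|\cdot\|$. Let $X$ be the Hilbert space of those $f\in Z$ for which $f_r$ and $f_s/r$ belong to $Z$, and which vanish at $r=1$, and also at $r=a$ if $a>0$. No condition is imposed at $s=0$ or $s=2\pi$. The embedding $X\subset Z$ is compact, by Rellich's theorem applied to the two halves $s<\pi$ and $s>\pi$ of the slit domain. We say that $f\in X$ is \emph{periodic} (\emph{antiperiodic}) on a set of radii if its traces satisfy $f(r,2\pi)=f(r,0)$ (respectively, $f(r,2\pi)=-f(r,0)$) almost everywhere on that set. Define
$$
Q(f):=\int_\Pi\Bigl(f_r^2+\frac{f_s^2}{r^2}-\lambda f^2\Bigr)\,r\,dr\,ds
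=\int_0^{2\pi}q_0(f(\cdot,s))\,ds+\Bigl\|\frac{f_s}{r}\Bigr\|^2.
$$

Every $f\in X$ splits as
\begin{equation}\label{eq:split}
f=F(r)h(s)+g(r,s),\qquad h(s):=\int_a^1f(r,s)F(r)\,\frac{dr}{r}.
\end{equation}
By the Cauchy--Schwarz inequality, $h\in H^1(0,2\pi)$, and hence $g\in X$. Moreover, $\int_a^1gF\,\frac{dr}r=\int_a^1g_sF\,\frac{dr}r=0$ for almost every $s$. In view of \eqref{eq:qF}, the cross terms vanish and
\begin{equation}\label{eq:Qsplit}
Q(f)=\int_0^{2\pi}(h'^2-\nu^2h^2)\,ds+Q(g).
\end{equation}
Finally, we introduce the continuous linear map $\ell=(\ell_0,\dots,\ell_{k-1}):Z\to\R^k$ given by
$$
\ell_m(f):=\int_\Pi f(r,s)\,\frac{F(r)}{r^2}\cos\frac{ms}{2}\;r\,dr\,ds=\int_0^{2\pi}h(s)\cos\frac{ms}2\,ds,
$$
and the function $e_k(r,s):=F(r)\cos\frac{ks}2$. The functions $\cos\frac{ms}2$, $m\ge0$, are the Neumann eigenfunctions of $(0,2\pi)$. Therefore
\begin{equation}\label{eq:neumann}
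\ell(f)=0\quad\Longrightarrow\quad\int_0^{2\pi}(h'^2-\nu^2h^2)\,ds\ge0,
\end{equation}
and equality forces $h$ to be a multiple of $\cos\frac{ks}2$.

\begin{lem}\label{lem:slit}
Let $f\in X$ satisfy $\ell(f)=0$.
\begin{enumerate}
\item[(a)] If $\lambda\le\lambda_{0,2}$, then $Q(f)\ge0$. If equality holds, then $f=c\,e_k+g(r)$, where $c\in\R$ and $g$ is either zero or an eigenfunction associated to $\lambda_{0,2}$.
\item[(b)] If $\lambda<\lambda_{1/2,2}$ and $f$ is antiperiodic on $(a,1)$, then $Q(f)\ge0$. If equality holds, then $f$ is a multiple of $e_k$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:Qsplit} and \eqref{eq:neumann}, it remains to examine $Q(g)$.

(a) Lemma~\ref{lem:radial} with $\mu=0$ gives $q_0(g(\cdot,s))\ge0$ for almost every $s$, so $Q(g)\ge0$. If $Q(g)=0$, then $g_s=0$ and $q_0(g)=0$, and the equality case of Lemma~\ref{lem:radial} applies.

(b) We have $h(2\pi)=-h(0)$, so $g$ is antiperiodic as well. Wirtinger's inequality for antiperiodic functions reads $\int_0^{2\pi}g_s^2\,ds\ge\frac14\int_0^{2\pi}g^2\,ds$ for almost every $r$. Consequently,
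$$
Q(g)\ge\int_0^{2\pi}q_{1/2}(g(\cdot,s))\,ds.
$$
By Lemma~\ref{lem:radial} with $\mu=1/2$, the right-hand side is positive unless $g=0$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

We begin with the construction of a test function by means of the rotating slit (Proposition~\ref{prop:test}) and with the analysis of the equality case (Lemma~\ref{lem:rigid}). These give Theorem~\ref{thm:main}(i). Next we prove Theorem~\ref{thm:main}(ii) by a perturbation argument. We then compare the radial eigenvalues in order to obtain Proposition~\ref{prop:explicit}, and we finish with Theorem~\ref{thm:disc}.

Let $\D$ be a $k$-partition of $\Omega_a$ with ground states $u_1,\dots,u_k$. Assume that $D_1$ is liftable, and let $\alpha$ be a continuous argument on it. For $\theta\in\R$ we put
$$
\chi_\theta(x):=(-1)^{\lfloor(\alpha(x)-\theta)/2\pi\rfloor},\qquad x\in D_1,
$$
and we define functions on $\Pi$ by
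\begin{equation}\label{eq:flip}
u_1^\theta(r,s):=(\chi_\theta u_1)\bigl(re^{i(\theta+s)}\bigr),\qquad
u_j^\theta(r,s):=u_j\bigl(re^{i(\theta+s)}\bigr)\quad\text{for }j\ge2.
\end{equation}
Here $\chi_\theta u_1$ is understood to be zero outside $D_1$.

\begin{prop}\label{prop:test}
Let $k$, $\nu$ and $\lambda$ be as in Section~\ref{sec:slit}. The functions \eqref{eq:flip} belong to $X$. On $(a,1)$, the function $u_1^\theta$ is antiperiodic and the others are periodic. Moreover, there exist $\theta\in[0,2\pi]$ and $t\in S^{k-1}$ such that $f:=\sum_jt_ju_j^\theta$ satisfies
$$
\|f\|=1,\qquad\ell(f)=0,\qquad Q(f)\le E(\D)-\lambda.
$$
\end{prop}

\begin{proof}
The function $\chi_\theta$ is locally constant in $D_1$ away from the ray $\varphi=\theta$, and it changes sign across this ray. Thus, if $u_1$ is replaced in \eqref{eq:flip} by an element of $C_c^\infty(D_1)$, we obtain an antiperiodic element of $X$ with the same $L^2$-norm and the same Dirichlet integral. By density, the same is true for $u_1$ itself. The assertions about $u_j^\theta$, $j\ge2$, are evident. Since the cells are disjoint, every $f=\sum_jt_ju_j^\theta$ with $t\in S^{k-1}$ satisfies
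$$
\|f\|=1,\qquad Q(f)=\sum_{j=1}^kt_j^2\bigl(\lambda_1(D_j)-\lambda\bigr)\le E(\D)-\lambda.
$$

If $\theta'\to\theta$, then $\chi_{\theta'}\to\chi_\theta$ almost everywhere in $D_1$. By dominated convergence and the continuity of rotations in $L^2$, each map $\theta\mapsto u_j^\theta$ is continuous with values in $Z$. Finally, $\chi_{2\pi}=-\chi_0$, so $u_1^{2\pi}=-u_1^0$, whereas $u_j^{2\pi}=u_j^0$ for $j\ge2$. Lemma~\ref{lem:top} provides $\theta$ and $t$ for which $\ell(f)=0$.
\end{proof}

\begin{lem}\label{lem:rigid}
Let $k\ge3$ be odd, $\nu=k/2$ and $t\in S^{k-1}$. Assume that $\sum_jt_ju_j^\theta=c\,e_k+g(r)$, where $g$ is either zero or an eigenfunction associated to $\lambda_{0,2}$. Then $\D$ is a rotation of $\Sk_k$.
\end{lem}

\begin{proof}
The modulus of the left-hand side represents the function $P:=\sum_j|t_j|u_j\in H_0^1(\Omega_a)$, so it is periodic. As $k$ is odd, this means that $|g+cF|=|g-cF|$ in $(a,1)$. Since $F>0$, either $c=0$ or $g=0$. Thus $P$ is a nonzero multiple of $|g(r)|$ or of $F(r)\,|\cos\frac{k(\varphi-\theta)}2|$. In both cases $P$ is continuous, its zero set has measure zero, and it is smooth elsewhere.

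It follows that all $t_j$ are nonzero and that the cells cover $\Omega_a$ up to a null set. Each $D_j$ is contained in a component $G$ of $\{P>0\}$. In $G$, the indicator function of $D_j$ equals $|t_j|u_j/P$. It therefore belongs to $H^1_{\rm loc}(G)$, and so it is equal to $1$ almost everywhere in $G$. Hence the cells are in bijection with the components of $\{P>0\}$, and $u_j$ is a multiple of the restriction of $P$ to the corresponding component. The set $\{|g|>0\}$ has only two components if $g\neq0$, so $g=0$. Then $u_1,\dots,u_k$ are the ground states of $k$ equal sectors.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{thm:main}(i).}
Take $\nu=k/2$, so that $\lambda=E(\Sk_k)$. Let $\D$ be a minimal partition, which we may assume regular by Theorem~\ref{thm:HHT}. We have
$$
E(\D)\le\lambda\le\lambda_{0,2}.
$$
If $E(\D)=\lambda_{0,2}$, then $\lambda_{0,2}=\lambda_{k/2,1}$, and this number differs from every $\lambda_{m,1}$ with integer $m$ because $k$ is odd. Thus Lemma~\ref{lem:liftable} applies, and we may assume that $D_1$ is liftable. For the function $f$ of Proposition~\ref{prop:test}, Lemma~\ref{lem:slit}(a) gives
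$$
0\le Q(f)\le E(\D)-\lambda\le0.
$$
Hence $E(\D)=\lambda$ and $Q(f)=0$. By the equality case of Lemma~\ref{lem:slit}(a) and by Lemma~\ref{lem:rigid}, $\D$ is a rotation of $\Sk_k$.
\qed

\medskip
\noindent\textbf{Proof of Theorem~\ref{thm:main}(ii).}
Let $\lambda:=\lambda_{k/2,1}$ and $L:=-\Delta-\lambda$, and denote by $y_{\mu,n}$ an eigenfunction of \eqref{eq:radial} associated to $\lambda_{\mu,n}$, with $y_{\mu,1}>0$. We work with smooth functions of $(r,\varphi)\in[a,1]\times\R$ which vanish at $r=a$ and $r=1$, and which change sign under $\varphi\mapsto\varphi+2\pi$. The product of two such functions is well defined in $\Omega_a$. Put
$$
u:=y_{k/2,1}(r)\cos\frac{k\varphi}2,\qquad\psi:=y_{1/2,2}(r)\cos\frac\varphi2,
$$
and let $W$ be the $(k-1)$-dimensional space spanned by $y_{m/2,1}(r)\cos\frac{m\varphi}2$ and $y_{m/2,1}(r)\sin\frac{m\varphi}2$, where $m=1,3,\dots,k-2$. Then $Lu=0$. The space $W\oplus\R\psi$ is spanned by orthogonal eigenfunctions with eigenvalues less than $\lambda$, so $\int_{\Omega_a}vLv<0$ for its nonzero elements $v$.

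Define $T=(T_1,\dots,T_k)$ by $T_j(v):=\int_{\Sigma_j}uLv$. Since $Lu=0$, the values of $T$ lie in the hyperplane $H\subset\R^k$ of vectors with zero sum. We claim that $T(W)=H$. Indeed, for $v=y_{|m|/2,1}(r)e^{im\varphi/2}$ with $m$ odd and $|m|<k$, we have $T_j(v)=c_m\,e^{i\pi j(m+k)/k}$, where
$$
c_m=(\lambda_{|m|/2,1}-\lambda)\int_a^1y_{k/2,1}\,y_{|m|/2,1}\,r\,dr\int_{-\pi/k}^{\pi/k}\cos\frac{k\tau}2\cos\frac{m\tau}2\,d\tau\ne0.
$$
As $(m+k)/2$ runs through $1,\dots,k-1$, these vectors form a basis of the complexification of $H$.

By the claim, there is $v_0\in\psi+W$ with $T(v_0)=0$. Set $\beta:=\int_{\Omega_a}v_0Lv_0<0$. Using the claim again, we find $v_1\in W$ such that
$$
T_j(v_1)+\int_{\Sigma_j}v_0Lv_0=\frac\beta k,\qquad j=1,\dots,k.
$$
Let $U:=u+\varepsilon v_0+\varepsilon^2v_1$. The zeros of $y_{k/2,1}$ at $r=a$ and $r=1$ are simple, so $U/y_{k/2,1}=\cos\frac{k\varphi}2+O(\varepsilon)$ in $C^1([a,1]\times\R)$. For small $\varepsilon>0$, the zero set of $U$ in $\Omega_a$ therefore consists of $k$ graphs over $r\in(a,1)$, at distance $O(\varepsilon)$ from the sides of the sectors. They divide $\Omega_a$ into $k$ cells $G_j$, and the restriction of $|U|$ to $G_j$ belongs to $H_0^1(G_j)$. The symmetric difference of $G_j$ and $\Sigma_j$ has area $O(\varepsilon)$, and both $U$ and $LU$ are $O(\varepsilon)$ on it. Green's formula now gives
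\begin{align*}
\int_{G_j}(|\nabla U|^2-\lambda U^2)&=\int_{\Sigma_j}ULU+O(\varepsilon^3)\\
&=\varepsilon T_j(v_0)+\varepsilon^2\Bigl(T_j(v_1)+\int_{\Sigma_j}v_0Lv_0\Bigr)+O(\varepsilon^3)=\frac{\beta}{k}\,\varepsilon^2+O(\varepsilon^3).
\end{align*}
Hence $\lambda_1(G_j)<\lambda$ for all $j$, provided that $\varepsilon$ is small.
\qed

\medskip

To pass from one annulus to thinner ones, we use the modulus and the phase of the Bessel functions. Write $J_\mu=M_\mu\cos\vartheta_\mu$ and $Y_\mu=M_\mu\sin\vartheta_\mu$, where $M_\mu>0$ and $\vartheta_\mu(0+)=-\pi/2$. The Wronskian identity gives $\vartheta_\mu'(x)=2/(\pi xM_\mu^2(x))$. For $a>0$ and $\kappa>0$, the function $M_\mu(\kappa r)\sin(\vartheta_\mu(\kappa r)-\vartheta_\mu(\kappa a))$ solves the equation in \eqref{eq:radial} with order $\mu$ and $\lambda=\kappa^2$, and it vanishes at $r=a$. By Sturm's oscillation theorem,
\begin{equation}\label{eq:phase}
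\kappa^2-\lambda_{\mu,n}(a)\quad\text{has the same sign as}\quad\vartheta_\mu(\kappa)-\vartheta_\mu(\kappa a)-n\pi.
\end{equation}

\begin{lem}\label{lem:mono}
Let $\nu>0$ and $0<a<a'<1$. If $\lambda_{\nu,1}(a)\le\lambda_{0,2}(a)$, then $\lambda_{\nu,1}(a')<\lambda_{0,2}(a')$.
\end{lem}

\begin{proof}
We first check that $\rho:=\vartheta_\nu'/\vartheta_0'=M_0^2/M_\nu^2$ is strictly increasing. By Nicholson's formula \cite[\S13.73]{W},
$$
M_\mu^2(x)=\frac8{\pi^2}\int_0^\infty K_0(2x\sinh\tau)\cosh(2\mu\tau)\,d\tau.
$$
So $1/\rho(x)$ is the mean of the increasing function $\cosh(2\nu\tau)$ with respect to the weight $K_0(2x\sinh\tau)$. The function $\eta(z):=-zK_0'(z)/K_0(z)=zK_1(z)/K_0(z)$ satisfies $z\eta'=\eta^2-z^2>0$, because $K_1>K_0$. Therefore, if $x_1<x_2$, the ratio $K_0(2x_2\sinh\tau)/K_0(2x_1\sinh\tau)$ is strictly decreasing in $\tau$. Chebyshev's integral inequality yields $1/\rho(x_2)<1/\rho(x_1)$.

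Now let $\kappa=\kappa(a):=\lambda_{0,2}(a)^{1/2}$. By domain monotonicity $\kappa$ increases with $a$, and so $\sigma(a):=\vartheta_0(\kappa a)$ is strictly increasing. By \eqref{eq:phase}, $\vartheta_0(\kappa)=\sigma(a)+2\pi$. Hence
$$
\vartheta_\nu(\kappa)-\vartheta_\nu(\kappa a)=\int_{\sigma(a)}^{\sigma(a)+2\pi}\rho\bigl(\vartheta_0^{-1}(\xi)\bigr)\,d\xi
$$
is strictly increasing in $a$. The lemma follows from \eqref{eq:phase} with $\mu=\nu$ and $n=1$.
\end{proof}

\noindent\textbf{Proof of Proposition~\ref{prop:explicit}.}
1) The substitution $z=\sqrt r\,y$ turns \eqref{eq:radial} into $-z''+(\nu^2-\frac14)r^{-2}z=\lambda z$. With $w:=1-a$, the min-max principle gives
$$
\frac{\pi^2}{w^2}+\frac{k^2-1}{4}<\lambda_{k/2,1}\le\frac{\pi^2}{w^2}+\frac{k^2-1}{4a^2},\qquad
\lambda_{0,2}\ge\frac{4\pi^2}{w^2}-\frac1{4a^2},\qquad\lambda_{1/2,2}=\frac{4\pi^2}{w^2}.
$$
Thus the first condition in \eqref{eq:suff} implies $\lambda_{k/2,1}\le\lambda_{0,2}$, while \eqref{eq:nec} implies $\lambda_{k/2,1}>\lambda_{1/2,2}$. Theorem~\ref{thm:main} applies in both cases.

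2) Let $k=5$. By Lemma~\ref{lem:mono} and Theorem~\ref{thm:main}(i), it is enough to show that
$$
\lambda_{5/2,1}(a)<\kappa^2<\lambda_{0,2}(a)\qquad\text{for }a=10^{-3},\ \kappa=5.8.
$$
We use the following values, rounded to four decimals:
\begin{gather*}
j_{0,2}=5.5201,\qquad j_{5/2,1}=5.7635,\qquad J_0(5.8)=0.0917,\qquad Y_0(5.8)=-0.3177,\\
J_0(0.0058)=1.0000,\qquad Y_0(0.0058)=-3.3523.
\end{gather*}
Since $\kappa a$ precedes the first zero of $J_0$ and $\kappa$ lies between its second and third zeros,
$$
\vartheta_0(\kappa a)=-\frac\pi2+\arctan\frac{J_0(\kappa a)}{|Y_0(\kappa a)|},\qquad
\vartheta_0(\kappa)=\frac{3\pi}2+\arctan\frac{J_0(\kappa)}{|Y_0(\kappa)|}.
$$
The first quotient is greater than $0.298$ and the second is less than $0.290$. Hence $\vartheta_0(\kappa)-\vartheta_0(\kappa a)<2\pi$, that is, $\kappa^2<\lambda_{0,2}(a)$.

On the other hand, $\vartheta_{5/2}'(x)=x^4/(x^4+3x^2+9)$ and $\vartheta_{5/2}(j_{5/2,1})=\pi/2$. It follows that
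$$
\vartheta_{5/2}(\kappa)>\frac\pi2+0.03,\qquad\vartheta_{5/2}(\kappa a)\le-\frac\pi2+\frac{(\kappa a)^5}{45}.
$$
The difference exceeds $\pi$, so $\lambda_{5/2,1}(a)<\kappa^2$ by \eqref{eq:phase}.
\qed

\medskip
\noindent\textbf{Proof of Theorem~\ref{thm:disc}.}
1) The upper bound in \eqref{eq:L5} is the energy of $\Sk_5$. Since $j_{2,1}<j_{0,2}<j_{5/2,1}$, there is $\nu\in(2,5/2)$ with $\lambda_{\nu,1}=\lambda_{0,2}$. Suppose that $\Lk_5(\Omega_0)<\lambda_{0,2}$. By Lemma~\ref{lem:liftable}, a regular minimal partition has a liftable cell. Proposition~\ref{prop:test}, with this $\nu$, produces $f$ such that $\ell(f)=0$ and $Q(f)<0$. This contradicts Lemma~\ref{lem:slit}(a).

2) From now on $\nu=5/2$, so that $\lambda=j_{5/2,1}^2<4\pi^2=\lambda_{1/2,2}$. Suppose that the second assertion is false. Then there are $\delta_n\to0$ and partitions $\D^n$, none of which is a rotation of $\Sk_5$, such that $D_j^n\subset\Sigma_j^{\delta_n}$ and $E(\D^n)\le\lambda$. We pass to subsequences without further notice.

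For large $n$, at most one cell of $\D^n$ is not liftable. Indeed, two such cells contain nested Jordan curves, so one of them, say $D_i^n$, lies inside a Jordan curve contained in the other one, $D_j^n$. As $\Sigma_j^{\delta_n}$ is convex, we get $D_i^n\subset\Sigma_i^{\delta_n}\cap\Sigma_j^{\delta_n}$. The area of this intersection tends to zero, which is incompatible with $\lambda_1(D_i^n)\le\lambda$ by the Faber--Krahn inequality. After a rotation by a multiple of $2\pi/5$, we may therefore assume that $D_1^n$ is liftable. Let $\theta_n$, $t^n$ and $f_n$ be given by Proposition~\ref{prop:test}. Then
$$
\|f_n\|=1,\qquad\ell(f_n)=0,\qquad Q(f_n)\le0.
$$

3) We show that $f_n$ is antiperiodic on $(2\delta_n,1)$ for large $n$. We may assume that $\theta_n\to\theta$, $t^n\to t$, and $f_n\to f$ weakly in $X$ and strongly in $Z$. Thus $\|f\|=1$, $\ell(f)=0$ and $Q(f)\le0$. We may also assume that the ground state of $D_j^n$ converges weakly in $H_0^1(\Omega_0)$ and strongly in $L^2(\Omega_0)$. Its limit is nonnegative and normalized, vanishes outside $\Sigma_j$, and has Dirichlet integral at most $\lambda=\lambda_1(\Sigma_j)$. So this limit is the ground state of $\Sigma_j$.

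Consequently, $|f|=F(r)\zeta(s)$, where $\zeta$ is continuous and vanishes whenever the ray $\varphi=\theta+s$ is a side of a sector. The function $f/|f|$ is locally $H^1$, and hence constant, on each component of $\{F\zeta>0\}$. Thus $f=F(r)h(s)$. By \eqref{eq:Qsplit} and \eqref{eq:neumann}, $f$ is a nonzero multiple of $e_5$. Comparing the zeros of $\zeta$ with those of $\cos\frac{5s}2$, we conclude that the ray $\varphi=\theta$ bisects some sector $\Sigma_j$.

For large $n$, the part $r>2\delta_n$ of the ray $\varphi=\theta_n$ does not meet the closure of $\Sigma_i^{\delta_n}$ for any $i\ne j$. On this part, the traces of $f_n$ come from the $j$-th cell alone. If $j\ne1$, then $f_n$ is periodic on $(2\delta_n,1)$, and so $f$ is periodic on $(0,1)$. This is false for $e_5$. Hence $j=1$, and $f_n$ is antiperiodic on $(2\delta_n,1)$.

4) Write $f_n=c_ne_5+v_n$, where $v_n$ is orthogonal to $e_5$ in $Z$. By Lemma~\ref{lem:rigid}, $v_n\ne0$. The function $e_5$ is antiperiodic and $\ell(e_5)=0$. Moreover, the polarized form of \eqref{eq:Qsplit} shows that $Q(e_5,v)=0$ for all $v\in X$. Therefore $\hat v_n:=v_n/\|v_n\|$ is antiperiodic on $(2\delta_n,1)$, and it satisfies $\ell(\hat v_n)=0$ and $Q(\hat v_n)\le0$. In particular, the sequence $\hat v_n$ is bounded in $X$. A weak limit $\hat v$ is antiperiodic on $(0,1)$, is orthogonal to $e_5$, and satisfies
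$$
\|\hat v\|=1,\qquad\ell(\hat v)=0,\qquad Q(\hat v)\le0.
$$
This contradicts Lemma~\ref{lem:slit}(b).
\qed

\section{Final remarks and open questions}\label{sec:final}

Theorem~\ref{thm:HHT} is proved in \cite{HHT09} for operators $-\Delta+V$ with bounded potential. The proof of Theorem~\ref{thm:main}(i) relies only on this theorem and on separation of variables. It therefore applies to smooth radial potentials $V$, once $V$ is added to \eqref{eq:radial} and to the quadratic forms.

This has a consequence for the singularities of minimal partitions. Given an odd $k\ge3$, choose $a>0$ such that $\lambda_{k/2,1}(a)<\lambda_{0,2}(a)$. Let $V_0\ge0$ be a smooth radial function which is positive exactly for $r<a$. As $n\to\infty$, the radial eigenvalues of each order for $-\Delta+nV_0$ in the disc increase to those of $\Omega_a$. For large $n$, the minimal $k$-partition of this operator thus consists of $k$ sectors meeting at the origin. So singular points of every odd order, which the regularity theory of \cite{HHT09} allows, do occur.

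\medskip

The following questions are not answered by our results.
\begin{enumerate}
\item Is $\Sk_k$ minimal when $k$ is odd and $\lambda_{0,2}<\lambda_{k/2,1}\le\lambda_{1/2,2}$? In this range the second radial eigenfunction is an additional negative direction for $Q$, and one rotating slit does not provide enough parameters to remove it.
\item The most interesting instance of the previous question is $k=5$ in the disc. Proposition~\ref{prop:explicit} gives a positive answer after the removal of a concentric hole of radius $10^{-3}$, and Theorem~\ref{thm:disc} excludes nearby competitors. A complete proof must also exclude distant ones, such as a central cell surrounded by four others.
\item Proposition~\ref{prop:test} has a direct analogue for solids of revolution in $\R^N$. Lemma~\ref{lem:liftable}, in contrast, uses the Jordan curve theorem. Does a minimal partition of a thin solid torus always have a liftable cell, and does it consist of equal wedges?
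\item The lemma of \cite{ABP} holds for arbitrary continuous odd maps, and the sign reversal \eqref{eq:flip} preserves the $p$-Dirichlet integral. Does Theorem~\ref{thm:main}(i) have a counterpart for the $p$-Laplacian? What is missing is a nonlinear substitute for Lemmas~\ref{lem:liftable} and~\ref{lem:slit}.
\end{enumerate}

\end{document}
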